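\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[2]{\left\{#1 \;\middle|\; #2\right\}}
\newcommand{\os}[1]{\left\{#1\right\}}
\newcommand{\sub}{\preccurlyeq}
\newcommand{\alp}{\operatorname{alph}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\bfH}{\mathbf{H}}

\begin{document}

\title{Subword-reducing Church-Rosser representations for all regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Walter showed that a homomorphism to a finite monoid with only abelian subgroups factorizes through a Parikh-reducing Church-Rosser system of finite index whose quotient monoid again has only abelian subgroups. We give a short and self-contained proof of a stronger statement. The finite monoid may be arbitrary, the system can be chosen subword-reducing, and every subgroup of the quotient embeds into the given monoid. The proof consists of one elimination step on codes, applied repeatedly.
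\end{abstract}

\section{Introduction}

Church-Rosser congruential languages go back to McNaughton, Narendran and Otto \cite{MNO88}. They are the finite unions of congruence classes of finite, confluent and length-reducing rewriting systems. Diekert, Kufleitner, Reinhardt and Walter \cite{DKRW15} proved that all regular languages are of this form, even if length is replaced by any prescribed positive weight.

One may ask more of the rules. In a Parikh-reducing system no rule increases the number of occurrences of any letter, and in a subword-reducing system the rules only delete letters. Diekert, Kufleitner and Weil \cite{DKW12} found subword-reducing systems for the star-free languages. The main result of Walter \cite{Wal17} provides Parikh-reducing systems of finite index for all languages whose syntactic monoid has only abelian subgroups, and the quotient monoids of these systems have only abelian subgroups, too. He also treats group languages over two letters and asks about arbitrary finite groups. The survey \cite{DF17} lists both the Parikh-reducing and the subword-reducing problem for general regular languages as open, and we are not aware of a later solution.

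In this paper we give a simpler proof of Walter's theorem, which also solves these two problems. We show in Theorem~\ref{thm:main} that \emph{every homomorphism $\varphi : A^* \to M$ to a finite monoid factorizes through a subword-reducing Church-Rosser system $S$ of finite index such that the induced map $A^*/S \to M$ is injective on every subgroup}.

The hard part of \cite{DKRW15} and \cite{Wal17} is the case of groups. There one combines rules for repetitions with rules delimited by an ordered family of marker words, and confluence is established by an analysis of overlaps based on the theorem of Fine and Wilf. None of this is needed here. Instead, we eliminate short code words one at a time, until all code words are so long that the multiplication table of the group is itself a subword-reducing system. Since we construct congruences rather than rules, there are no critical pairs to check.

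Several ingredients are borrowed. The elimination step (Lemma~\ref{lem:elim}) is a version for congruences of the Rees extension construction of \cite{DKW12}, which is also the building block of \cite{DKRW15,Wal17}. Passing from a code $Y$ to $y^*(Y\setminus\os{y})$ is known as Lazard elimination, see \cite[Chapter~5]{Lot83}. Representatives of group elements are padded with powers of one letter in \cite{Wal17} as well, and our last step for groups resembles the easy case in \cite{DKRW15} where all representatives have the same weight. The induction on the image of a letter in Section~\ref{sec:beyond} follows Wilke \cite{Wil99}; its algebraic counterpart is the local divisor technique \cite{DK16}. The new part is the treatment of groups in Proposition~\ref{prop:group}. No result from these papers is used without proof.

\section{Preliminaries}

\paragraph*{Words and Codes}
Throughout, $A$ is a finite nonempty alphabet and $1$ is the empty word. The length of $w \in A^*$ is $\abs{w}$, and $\alp(w)$ is the set of letters occurring in $w$. We write $u \sub w$ if $u$ is a \emph{subword} of $w$, that is, if $u$ is obtained from $w$ by deleting letters. This is a partial order on $A^*$ which is compatible with concatenation. A \emph{least} word of a set is a member which is a subword of all members. Both length and subwords always refer to the alphabet $A$. By taking the $i$-th letter of $u$ from $x_i$ we see that
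\begin{equation}\label{eq:embed}
u \sub x_1 \cdots x_m \qquad \text{if $m \geq \abs{u}$ and $\alp(u) \subseteq \alp(x_i)$ for all $i$.}
\end{equation}

A set $X \subseteq A^+$ is a \emph{code} if every word in $X^*$ has only one factorization into words from $X$. Subsets of codes are codes. Suppose that a code $X$ is the disjoint union of $B$ and $C$. Cutting after each factor from $C$ shows that $B^*C$ is a code, and that every $w \in X^* \setminus B^*$ can be written uniquely as
\begin{equation}\label{eq:fact}
w = u\,c\,x\,v \qquad\text{with } u,v \in B^*,\ c \in C,\ x \in (B^*C)^*.
\end{equation}

\paragraph*{Algebra}
A \emph{subgroup} of a monoid is a subsemigroup which is a group. For a variety $\bfH$ of finite groups, $\overline{\bfH}$ is the class of finite monoids all of whose subgroups lie in $\bfH$. The variety of finite abelian groups is $\Ab$. An \emph{ideal} of $X^*$ is a subset $I$ with $X^*IX^* \subseteq I$. A homomorphism $\varphi : A^* \to M$ \emph{recognizes} $L \subseteq A^*$ if $L = \varphi^{-1}(\varphi(L))$. The regular languages are those recognized by homomorphisms to finite monoids.

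\paragraph*{Rewriting systems}
A \emph{system} is a finite set $S \subseteq A^* \times A^*$ of rules $\ell \to r$. A rewriting step replaces a factor $\ell$ by $r$. The system is \emph{confluent} if any two descendants of a word have a common descendant, and it is a \emph{Church-Rosser system} if in addition every rule decreases the length. It is \emph{subword-reducing} if $r \sub \ell$ and $r \neq \ell$ for all rules. It is \emph{Parikh-reducing} if for all rules $\abs{r} < \abs{\ell}$ and no letter occurs more often in $r$ than in $\ell$. Thus subword-reducing systems are Parikh-reducing.

The quotient of $A^*$ by the congruence generated by $S$ is denoted by $A^*/S$, and its size is the \emph{index} of $S$. A homomorphism $\varphi : A^* \to M$ \emph{factorizes through} $S$ if $\varphi(\ell) = \varphi(r)$ for all rules. In this case $\varphi$ induces a homomorphism $A^*/S \to M$, and every language recognized by $\varphi$ is a union of classes of $S$.

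\section{Subword-reducing Church-Rosser systems}

\subsection{Outline}

We fix a homomorphism $\varphi : A^* \to M$ to a finite monoid and write $p \cdot w = p\,\varphi(w)$ for $p \in M$ and $w \in A^*$. During the induction, $A$ is replaced by other codes and $M$ by subsets on which these codes act.

A \emph{pair} $(X,P)$ consists of a finite nonempty code $X \subseteq A^+$ and a set $P \subseteq M$ with $P \cdot X \subseteq P$. For $u,v \in X^*$ we write $u \equiv_P v$ if $p \cdot u = p \cdot v$ for all $p \in P$. This is a congruence of finite index on $X^*$.

\begin{definition}
A congruence $\sim$ of finite index on $X^*$ is \emph{good} for the pair $(X,P)$ if the following conditions hold.
\begin{enumerate}[(G1)]
\item Every class has a least word, called its \emph{normal form}.
\item If $u \sim v$, then $u \equiv_P v$.
\item If $w^j \equiv_P w^{j+1}$ for some $j$, then $w^k \sim w^{k+1}$ for some $k$.
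\end{enumerate}
A pair is \emph{good} if it has a good congruence.
\end{definition}

Condition (G3) is only needed to control the subgroups. We will show that all pairs are good. Subsection~\ref{sub:tools} provides two ways to construct good congruences, Subsection~\ref{sub:groups} deals with codes which permute $P$ and whose words all contain the same letters, and Section~\ref{sec:beyond} reduces the general case to this one. The rules are then obtained as follows.

\begin{lemma}\label{lem:rules}
If $(A,M)$ is good, then $\varphi$ factorizes through a subword-reducing Church-Rosser system $S$ of finite index such that $A^*/S \to M$ is injective on every subgroup.
\end{lemma}

\begin{proof}
Since $1 \in M$, we have $u \equiv_M v$ if and only if $\varphi(u) = \varphi(v)$. Let $\sim$ be a good congruence, let $\overline{w}$ be the normal form of $w$, and let $m$ be the maximal length of a normal form. The system
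\[
S = \set{\ell \to \overline{\ell}}{\ell \in A^*,\ \abs{\ell} \leq m+1,\ \ell \neq \overline{\ell}}
\]
is finite and subword-reducing, and rewriting preserves $\sim$-classes. Every word $w \neq \overline{w}$ can be rewritten, because either $w$ or its prefix of length $m+1$ is a left side. Hence every word rewrites to its normal form. It follows that $S$ is confluent and generates~$\sim$. In particular $S$ has finite index, and $\varphi$ factorizes through $S$ by (G2).

Let $H$ be a subgroup of $A^*/S$ and let $[w]$ be in the kernel of the group homomorphism from $H$ onto its image in $M$. Then $\varphi(w)$ is idempotent. By (G3) we have $[w]^k = [w]^{k+1}$ for some $k$, so $[w]$ is the identity of $H$.
\end{proof}

\subsection{Ideals and elimination}\label{sub:tools}

\begin{lemma}\label{lem:ideal}
Let $(X,P)$ be a pair and let $I$ be an ideal of $X^*$ with finite complement. Suppose that every class of the restriction of $\equiv_P$ to $I$ has a least word. Then $(X,P)$ has a good congruence for which all words in $X^* \setminus I$ are normal forms.
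\end{lemma}

\begin{proof}
Let $u \sim v$ if $u = v$, or if $u,v \in I$ and $u \equiv_P v$. This is a congruence of finite index which satisfies (G1) and (G2). Condition (G3) is trivial for $w = 1$, and it holds for $w \neq 1$ because all large powers of $w$ are in $I$.
\end{proof}

The lemma applies to a one-element code $X = \os{y}$ and $I = y^{t+1}y^*$, for any $t \geq 0$. Thus:
\begin{equation}\label{eq:one}
\text{Every pair $(\os{y},P)$ has a good congruence for which $1,y,\ldots,y^t$ are normal forms.}
\end{equation}

\begin{lemma}[Elimination]\label{lem:elim}
Let $(X,P)$ be a pair, where $X$ is the disjoint union of nonempty sets $B$ and $C$. Let $R$ be the set of normal forms of a good congruence for $(B,P)$. Put $K = RC$ and $Q = P \cdot C$. Then $(K,Q)$ is a pair, and if it is good, then so is $(X,P)$.
\end{lemma}

\begin{proof}
The set $K$ is a finite nonempty subset of the code $B^*C$. We have $Q \subseteq P$ and $Q \cdot K \subseteq P \cdot C = Q$, so $(K,Q)$ is a pair. Let $\sim_B$ and $\sim_K$ be the good congruences for $(B,P)$ and $(K,Q)$, with normal forms $u \mapsto \overline{u}$ and $x \mapsto \widetilde{x}$, respectively. Define a homomorphism $h : (B^*C)^* \to K^*$ by $h(uc) = \overline{u}c$ for $u \in B^*$ and $c \in C$. It fixes the words in $K^*$, and it satisfies $h(x) \sub x$ and $h(x) \equiv_P x$. Using the factorization \eqref{eq:fact} we define $\nu : X^* \to X^*$ by
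\[
\nu(w) = \overline{w} \quad\text{for } w \in B^*, \qquad\qquad
\nu(u\,c\,x\,v) = \overline{u}\;c\;\widetilde{h(x)}\;\overline{v}.
\]
The last expression is again a factorization of the form \eqref{eq:fact}, so $\nu(w)$ determines its four components. Let $w \sim w'$ if $\nu(w) = \nu(w')$. This relation has finitely many classes.

To see that $\sim$ is a congruence, we check for $z \in X$ that $\nu(zw)$ and $\nu(wz)$ depend only on $z$ and $\nu(w)$. If $z \in B$ or $w \in B^*$, this holds because $\sim_B$ is a congruence. If $z \in C$ and $w = ucxv$, then
\[
\nu(zw) = z\;\widetilde{\overline{u}c\,h(x)}\;\overline{v}
\qquad\text{and}\qquad
\nu(wz) = \overline{u}\;c\;\widetilde{h(x)\,\overline{v}z},
\]
and it holds because $\sim_K$ is a congruence.

We have $\nu(\nu(w)) = \nu(w)$ and $\nu(w) \sub w$. Hence $\nu(w)$ is the least word in the class of $w$, which is (G1). On $B^*$, conditions (G2) and (G3) are inherited from $\sim_B$. So let $w = ucxv$.

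For $p \in P$, the element $q = p \cdot uc = p \cdot \overline{u}c$ is in $Q$. Therefore $q \cdot x = q \cdot h(x) = q \cdot \widetilde{h(x)}$. This element is in $P$, where $v$ and $\overline{v}$ act in the same way. Thus $w \equiv_P \nu(w)$, which gives (G2).

For (G3) suppose that $w^j \equiv_P w^{j+1}$, and let $y = xvuc \in (B^*C)^*$. For all $i \geq 0$ we have
\[
y^{i+1} = xv\,w^i\,uc \qquad\text{and}\qquad w^{i+1} = uc\,(y^i x)\,v.
\]
The first equation gives $y^{j+1} \equiv_P y^{j+2}$, hence $h(y)^{j+1} \equiv_Q h(y)^{j+2}$. Consequently $h(y)^k \sim_K h(y)^{k+1}$ for some $k$, and the second equation gives $w^{k+1} \sim w^{k+2}$.
\end{proof}

\subsection{Groups}\label{sub:groups}

\begin{proposition}\label{prop:group}
Let $(X,P)$ be a pair such that $P \cdot x = P$ and $\alp(x) = \alp(x')$ for all $x,x' \in X$. Then $(X,P)$ is good.
\end{proposition}

\begin{proof}
By \eqref{eq:one} we may assume that $X$ contains two different words $b$ and $c$. Every word in $X^*$ permutes $P$, so $X^*/{\equiv_P}$ is a finite group. Let $U \subseteq X^*$ contain exactly one word from each class, and put
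\[
N = \max_{u \in U} \abs{uc} \qquad\text{and}\qquad V = U\,b^N c.
\]
Right multiplication permutes a group. Hence $V$ also contains exactly one word from each class.

Call a word $w$ \emph{heavy} if $b^N \sub w$, and \emph{light} otherwise. By \eqref{eq:embed}, every product of at least $N\abs{b}$ words from $X$ is heavy. So $X^*$ contains only finitely many light words. Again by \eqref{eq:embed}, we have $u\,b^Nc \sub b^{\abs{u}}\,b^N\,b^{\abs{c}} \sub b^{2N}$ for $u \in U$. Therefore
\begin{equation}\label{eq:heavy}
v \sub yy' \qquad\text{for all $v \in V$ and all heavy words $y,y'$.}
\end{equation}
Our aim is to eliminate all light code words while keeping $V$ inside the generated monoid.

Let $t = \max_{v \in V}\abs{v}$. Consider a finite code $Y \subseteq X^+$ with at least two elements, and let $y \in Y$. By \eqref{eq:one}, the pair $(\os{y},P)$ has a good congruence whose set $R$ of normal forms contains $1,y,\ldots,y^t$. Put $Y_y = R\,(Y \setminus \os{y})$. This code has two properties.
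\begin{enumerate}[a)]
\item If $(Y_y,P)$ is good, then $(Y,P)$ is good. This is Lemma~\ref{lem:elim} with $B = \os{y}$, because $P \cdot (Y \setminus \os{y}) = P$.
\item If $v \in V$ has a factorization over $Y$ which ends in $y^iz$ with $z \in Y\setminus\os{y}$ and $i \geq 0$, then $v$ has a factorization over $Y_y$ whose last factor has the suffix $y^iz$. To see this, cut $v$ after each factor different from $y$. As $\abs{v} \leq t$, all pieces are in $Y_y$.
\end{enumerate}

Call a finite code $Y \subseteq X^+$ \emph{adapted} if every $v \in V$ has a factorization over $Y$ whose last factor is heavy. The words in $V$ end in $b^Nc$, so the code $X_b$ is adapted by~b). By a) it now suffices to show that $(Y,P)$ is good for every adapted code $Y$. We use induction on the number of light words in $Y^+$.

Suppose that $Y$ contains a light word $y$. The last factors of the words in $V$ are heavy and thus different from $y$. Hence $Y_y$ is defined, and it is adapted by b). Since $Y_y^+ \subseteq Y^+ \setminus \os{y}$, the pair $(Y_y,P)$ is good by induction, and $(Y,P)$ is good by a).

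Suppose finally that all words in $Y$ are heavy, and let $I = V \cup YY^+$. Since $YY^+ \subseteq I \subseteq Y^+$, this is an ideal of $Y^*$ with finite complement. Every class of $\equiv_P$ on $I$ contains exactly one word $v \in V$. Its other members are in $YY^+$, so $v$ is its least word by \eqref{eq:heavy}. Thus $(Y,P)$ is good by Lemma~\ref{lem:ideal}.
\end{proof}

\section{Beyond Groups}\label{sec:beyond}

A code word which violates the hypothesis of Proposition~\ref{prop:group} can be used to make progress: after an elimination, either the set $P$ is smaller or more letters are common to all code words.

\begin{theorem}\label{thm:main}
Every homomorphism $\varphi : A^* \to M$ to a finite monoid factorizes through a subword-reducing Church-Rosser system $S$ of finite index such that the induced homomorphism $A^*/S \to M$ is injective on every subgroup of $A^*/S$.
\end{theorem}

\begin{proof}
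By Lemma~\ref{lem:rules} it is enough to prove that every pair $(X,P)$ is good. Let
\[
\alpha(X) = \bigcap_{x \in X} \alp(x) \qquad\text{and}\qquad \mu(X,P) = \abs{P} + \abs{A \setminus \alpha(X)}.
\]
We use lexicographic induction on $(\mu(X,P),\abs{X})$. By \eqref{eq:one} and Proposition~\ref{prop:group} we may assume that $\abs{X} \geq 2$ and that some $c \in X$ satisfies $P \cdot c \subsetneq P$ or $\alp(c) \supsetneq \alpha(X)$.

Let $B = X \setminus \os{c}$. Then $\mu(B,P) \leq \mu(X,P)$ and $\abs{B} < \abs{X}$, so $(B,P)$ has a good congruence by induction. Let $R$ be its set of normal forms. Every word in the code $Rc$ ends in $c$, so $\alpha(Rc) \supseteq \alp(c) \supseteq \alpha(X)$. Moreover $P \cdot c \subseteq P$. The choice of $c$ now gives $\mu(Rc,P \cdot c) < \mu(X,P)$. Hence $(Rc,P\cdot c)$ is good by induction, and $(X,P)$ is good by Lemma~\ref{lem:elim}.
\end{proof}

The main result of \cite{Wal17} is the case $\bfH = \Ab$ of the following corollary.

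\begin{corollary}
Let $\bfH$ be a variety of finite groups, let $M \in \overline{\bfH}$, and let $\varphi : A^* \to M$ be a homomorphism. Then $\varphi$ factorizes through a Parikh-reducing Church-Rosser system $S$ of finite index with $A^*/S \in \overline{\bfH}$. Every language recognized by $\varphi$ is a finite union of classes of $S$.
\end{corollary}

\begin{proof}
The system of Theorem~\ref{thm:main} is Parikh-reducing, and every subgroup of $A^*/S$ is isomorphic to a subgroup of $M$.
\end{proof}

We also recover the two more precise statements on groups in \cite{Wal17}. The first part of the next corollary was shown there for $\abs{A} = 2$, with certain additional cyclic subgroups allowed.

\begin{corollary}
Let $\varphi : A^* \to G$ be a homomorphism to a finite group. Then $\varphi$ factorizes through a Parikh-reducing Church-Rosser system $S$ of finite index such that all subgroups of $A^*/S$ embed into $G$. If $G$ is abelian, there is also such a system for which they embed into $\prod_{a \in A} \mathbb{Z}/\ord(\varphi(a))\mathbb{Z}$.
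\end{corollary}

\begin{proof}
For the first part apply Theorem~\ref{thm:main} to $\varphi$. For the second part apply it to the homomorphism which counts each letter $a$ modulo $\ord(\varphi(a))$. If $G$ is abelian, these counts determine the image under $\varphi$.
\end{proof}

\section{Conclusion}

Every regular language is a union of classes of a subword-reducing Church-Rosser system of finite index, and the quotient monoid needs no groups other than those of the syntactic monoid. Such a system is weight-reducing for all positive weights at once. So the argument also gives a new proof of the theorem of \cite{DKRW15}, and it contains the theorem of \cite{DKW12} as the case of trivial subgroups.

All steps of the construction are effective, but each elimination may enlarge the code considerably. We have not estimated the resulting index, and we make no claim that it meets the upper bounds which \cite{Wal17} derives separately for its own construction. It remains open how small the index of a subword-reducing system can be in terms of $\abs{A}$ and $\abs{M}$.

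\end{document}
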